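\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Reals}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Cheapest Anchor Sets for Global Rigidity in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices of a graph is an anchor set if, once it is pinned, the bar lengths of a generic framework determine the position of every other vertex. Fekete and Jord\'an gave an approximation algorithm for the smallest anchor set in the plane in 2006, and an exact algorithm has been known only for rigid graphs. We solve the problem in deterministic polynomial time for all graphs and all non-negative vertex costs. As in the theory of Assur graphs, we work with minimal pinned pieces. An exchange theorem disposes of the pieces which can be reflected, and matroid parity handles the rest. In every dimension above two the problem is shown to be NP-hard.
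\end{abstract}

\section{Introduction}

In 1980 Lov\'asz~\cite{Lovasz} showed how to find the fewest joints of a plane framework which must be pinned to stop all of its first-order motions. This was one of the first applications of matroid parity. Mansfield~\cite{Mansfield} proved the spatial problem NP-hard, and Fekete~\cite{Fekete} later reduced the generic plane problem to graph matching.

The localization of sensor networks calls for more than rigidity. Some nodes, the \emph{anchors}, know their positions, some pairs of nodes know their distance, and these data should leave only one possible position for each node. For generic positions this happens exactly when the graph of known distances, with a complete graph added on the anchors, is globally rigid~\cite{Eren}. Anchors are expensive, so one asks for as few as possible. This is the \emph{global rigidity pinning problem}.

Fekete and Jord\'an~\cite{FJ} gave a $3$-approximation in the plane; see also~\cite{Jordan}. Their method treats the counting condition and the connectivity condition for global rigidity separately. Kir\'aly and Mih\'alyk\'o~\cite{KM} solved the problem exactly when the given graph is rigid. For an arbitrary graph their result yields a $2$-approximation, by first pinning the graph to make it rigid. To our knowledge the complexity of the general problem has remained open.

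Kinematics has a related notion. Servatius, Shai and Whiteley~\cite{SSW} analyze a pinned framework through its minimal pinned pieces, the \emph{Assur graphs}, and prove that these are the pieces which become rigidity circuits when their pins are merged. They do not consider global rigidity or the choice of pins.

We study the pieces which a set of anchors may leave undetermined. The minimal ones are of two kinds. The first kind is detected by a count and includes the Assur graphs. The second kind is overbraced, but hangs on two vertices and can be reflected. For a piece of the second kind, having no simpler piece inside has a strong consequence: \emph{any anchor set can be changed, by moving one pin within the piece, so as to contain any chosen vertex of the piece}. Such pieces can therefore be pinned greedily. Our main result, Theorem~\ref{Main}, follows: an anchor set of minimum cost in the plane can be found in deterministic polynomial time, for every graph and all non-negative costs.

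An example and the tools we quote are in \S2. In \S3.1 we describe anchor sets by their obstructions. The count used there, and its link with matroid parity, come from~\cite{FJ}. The exchange theorem, which is the main new step, is proved in \S3.2; uncrossing arguments of a similar type were used for rigid graphs in~\cite{KM}. The algorithm is assembled in \S3.3, and \S3.4 proves NP-hardness in each dimension $d\geq 3$.

\section{Preliminaries}

We begin with an informal example and then fix the definitions. Throughout, $G=(V,E)$ is a simple graph with at least three vertices. For $Y\subseteq V$, the set $N(Y)$ consists of the vertices outside $Y$ with a neighbor in $Y$.

\subsection{Anchors and Assur graphs}

For $i=1,2,3$ take vertices $a_i,b_i,x_i,y_i$ and join every two of them except $a_i,b_i$. Add the edges $b_1a_2$, $b_2a_3$, $b_3a_1$. Every vertex of this necklace has degree $3$. Let a pin cost $1$ at $a_i$ or $b_i$, and $3$ at $x_i$ or $y_i$.

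Suppose that the triangle $a_1x_1y_1$ has no pin. Its three vertices meet just six bars, and with its neighbors regarded as pins it is an Assur graph, the triad. It can be assembled in more than one way even if all other vertices are held fixed. The same count applies to every induced cycle, so the pins must meet all cycles. The cheapest way to do this is to pin all $a_i$ and $b_i$, at cost $6$.

This does not give an anchor set. The pair $\{x_i,y_i\}$ meets five bars, one more than its four coordinates, but it can be reflected in the line through $a_i$ and $b_i$. Each of the three pairs needs a pin, and one further pin is needed for the cycle which remains. Theorem~\ref{Char} will confirm that $\{x_1,x_2,x_3,a_1\}$, of cost $10$, is an anchor set.

Here symmetry makes the choice between $x_i$ and $y_i$ harmless. In general the reflected pieces have no symmetry, and they may overlap each other and the pieces found by counting.

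\subsection{Frameworks}

A \emph{framework} in $\Reals^d$ is a graph with a map $\mathbf p:V\to\Reals^d$. It is \emph{generic} if the coordinates are algebraically independent over the rationals. It is \emph{globally rigid} if every map $V\to\Reals^d$ with the same edge lengths is congruent to $\mathbf p$. For generic frameworks this depends only on the graph and on $d$~\cite{Connelly,GHT}.

For $P\subseteq V$, let $G_P$ be the graph obtained by joining all non-adjacent pairs in $P$. We call $P$ an \emph{anchor set} in $\Reals^d$ if $|P|\geq d+1$ and $G_P$ is globally rigid in $\Reals^d$. (If the bound on $|P|$ is dropped, the smaller sets can be tested one at a time.) Until \S3.4 we take $d=2$.

\subsection{Results for the plane}

The rows of the rigidity matrix of a generic framework define the \emph{rigidity matroid} on $E$, with rank function $r$. Edges on $n\geq2$ vertices have rank at most $2n-3$, and a graph is \emph{rigid} if it attains this bound. It is \emph{isostatic} if it is also independent. By Laman's theorem~\cite{Laman}, a \emph{rigidity circuit} is a graph with $2n-2$ edges in which every proper subset of $k\geq2$ vertices spans at most $2k-3$ edges.

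A graph is \emph{$M$-connected} if its rigidity matroid is connected. The \emph{$M$-components} are the subgraphs formed by the connected components of the matroid; an edge in no circuit is an $M$-component by itself. We use the following standard facts~\cite{JJ}. Every $M$-component is rigid. A rigid graph on three or more vertices is $2$-connected. A vertex of degree at most $2$ lies in no circuit. Complete graphs on four or more vertices are $M$-connected. The $M$-components can be computed in polynomial time~\cite{BJ}.

\begin{theorem}[Hendrickson, Connelly, Jackson and Jord\'an~\cite{Hendrickson,Connelly,JJ}]\label{Global}
A graph on at least four vertices is globally rigid in the plane if and only if it is $3$-connected and $M$-connected.
\end{theorem}

We also use the following consequence of $2$-connectivity.
\begin{quote}
$(*)$ If $G[X]$ is $2$-connected, $\emptyset\neq Y\subseteq X$ and $|X\setminus Y|\geq2$, then $Y$ has at least two neighbors in $X\setminus Y$.
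\end{quote}

\subsection{Links and their counts}

Call the vertex set $C$ of an $M$-component of $G$ a \emph{link}, and give it the \emph{weight} $2|C|-3$, which is the rank of that component. For subsets of $V$ define
\[
e(Y)=\sum_{C\cap Y\neq\emptyset}(2|C|-3),\qquad
w(X)=\sum_{C\subseteq X}(2|C|-3),
\]
where $C$ runs over the links. If $G$ is independent, the links are the edges and $e(Y)$ is the number of edges meeting $Y$. Both $e(Y)$ and $|Y\cup N(Y)|$ are coverage functions, so $e(Y)$ and $|N(Y)|$ are submodular. A set $X$ is \emph{tight} if $|X|\geq2$ and $w(X)=2|X|-3$.

\begin{lemma}\label{Links}
(a) If $|X|\geq 2$, then
\[
\sum_{|C\cap X|\geq2}(2|C\cap X|-3)\leq 2|X|-3 .
\]
In particular $w(X)\leq2|X|-3$, and two links share at most one vertex.

(b) If $X$ is tight, a link not contained in $X$ has at most one vertex in $X$. If also $|X|\geq3$, then $G[X]$ is $2$-connected.

(c) Let $|N(Y)|\leq2$, and let a link $C$ meet both $Y$ and the complement of $Y\cup N(Y)$. Then $N(Y)$ consists of two vertices of $C$, and each of them has a neighbor outside $Y\cup N(Y)$.
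\end{lemma}

\begin{proof}
(a) Fix a generic configuration. The rows of each $M$-component span a subspace, and the sum of these subspaces is direct. Since the component on $C$ is rigid, its subspace contains the row of every pair of vertices in $C$. Choose an isostatic graph on each $C\cap X$ of size at least two. All of their rows together are independent and belong to pairs in $X$, which gives the inequality. For the last statement, apply it to two common vertices.

(b) The links inside $X$ already account for the whole right side of (a), so no other link contributes. Their edges have rank $2|X|-3$, so $G[X]$ is rigid.

(c) No edge joins $Y$ to the complement of $Y\cup N(Y)$, so $|C|\geq3$ and $G[C]$ is $2$-connected. Take two internally disjoint paths in $G[C]$ from a vertex of $Y$ to a vertex of that complement. Each contains a vertex of $N(Y)$, hence exactly one, and the next vertex on the path is outside $Y\cup N(Y)$.
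\end{proof}

\subsection{Transversals and parity}

Rado's theorem~\cite{Rado} says that subsets $E_1,\ldots,E_t$ of a matroid have distinct representatives forming an independent set if and only if, for each $s$, the union of any $s$ of them has rank at least $s$.

In the \emph{graphic parity problem} the edges of a multigraph are partitioned into pairs, and each pair has a rational weight. A set of pairs is \emph{feasible} if its union is a forest.

\begin{theorem}[Iwata and Kobayashi~\cite{IK}]\label{Parity}
A feasible set of maximum weight can be found in deterministic polynomial time.
\end{theorem}

The theorem in~\cite{IK} finds a column basis of minimum weight among those which are unions of pairs, for a matrix over a fixed finite field. To obtain the form above, take the incidence matrix over $GF(2)$ and add a zero row if the number of rows is odd. Add all pairs of unit vectors with weight zero, and negate the weights. Every feasible set extends to a basis by the added pairs.

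\section{Characterizing and finding anchor sets}

A non-empty set $Y\subseteq V$ is \emph{loose} if $e(Y)\leq2|Y|$, and it is a \emph{flap} if $|N(Y)|\leq2$. An \emph{obstruction} is a loose set or a flap. A set with no loose subset is \emph{braced}. A \emph{hidden flap} is an inclusion-minimal obstruction which is not loose. The pairs $\{x_i,y_i\}$ of \S2.1 are hidden flaps.

\subsection{Basic characterization of anchor sets}

\begin{theorem}\label{Char}
For $P\subseteq V$ the following are equivalent:

(i) $P$ is an anchor set.

(ii) $P$ meets every obstruction.

(iii) $V\setminus P$ is braced and $P$ meets every hidden flap.
\end{theorem}

\begin{proof}
Every obstruction contains a minimal one, so (ii) and (iii) are equivalent. If $|P|\leq2$, then $V\setminus P$ is a flap and both (i) and (ii) fail.

If $|P|=3$, add an isolated vertex $z$ to $G$ and put it in $P$. This does not affect (ii). It adds to $G_P$ a vertex joined to a non-degenerate triangle. Every framework with the same edge lengths on $G_P$ extends uniquely to $z$, so (i) is not affected either. We may thus assume $|P|\geq4$ and use Theorem~\ref{Global}.

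(i) implies (ii). A flap $Y$ disjoint from $P$ would be separated from $P\setminus N(Y)$ in $G_P$ by at most two vertices. Suppose that a loose set $Y$ is disjoint from $P$. Let $F$ be the edge set of the $M$-components of $G$ which meet $Y$, and let $F'$ consist of the other edges of $G_P$. No edge of $F'$ meets $Y$, so
\[
r(F)+r(F')\leq 2|Y|+2|V\setminus Y|-3=2|V|-3 .
\]
The right side is the rank of $G_P$. The set $F$ is non-empty because $G_P$ has no isolated vertex, and $F'$ is non-empty because $r(F)\leq2|Y|<2|V|-3$. Thus $G_P$ is not $M$-connected, a contradiction.

(ii) implies (i). If at most two vertices separated $G_P$, the remaining pins would lie in one component, and any other component would be a flap disjoint from $P$. So $G_P$ is $3$-connected.

Let $D$ be the $M$-component of $G_P$ containing the complete graph on $P$, and let $Y=V\setminus V(D)$. Each $M$-component of $G$ lies in one $M$-component of $G_P$, and those which meet $Y$ do not lie in $D$. Hence
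\[
2|V|-3\geq (2|V(D)|-3)+e(Y),
\]
that is, $e(Y)\leq2|Y|$. As $Y$ is disjoint from $P$, it is empty. So $D$ has rank $2|V|-3$, and there is no other $M$-component.
\end{proof}

Condition (ii) is where Assur graphs enter. Suppose that $G$ is independent and $e(Y)=2|Y|$. Take the edges meeting $Y$, regard $N(Y)$ as pins, and merge the pins into one vertex $p^*$, keeping parallel edges. For $\emptyset\neq Y'\subsetneq Y$, the set $Y'\cup\{p^*\}$ spans $2|Y|-e(Y\setminus Y')$ edges. This is at most $2|Y'|-1$ exactly when $Y\setminus Y'$ is not loose. So $Y$ is a minimal loose set if and only if the merged graph is a rigidity circuit, which is the characterization of Assur graphs in~\cite{SSW}.

Condition (iii) divides the optimization into two parts. The next subsection shows that the second part can be settled first, with no loss.

\subsection{Exchanging pins in a hidden flap}

For $W\subseteq V$, let $\partial W$ be the set of vertices of $W$ which have a neighbor outside $W$.

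\begin{lemma}\label{Structure}
Let $L$ be a hidden flap and $W=L\cup N(L)$. Then $|N(L)|=2$, the graph $G[W]$ is $2$-connected, and one of the following holds:

(A) $W$ is tight and contains every link which meets $L$;

(B) $\partial W=N(L)$, exactly one link meets $L$, and this link contains $L$.
\end{lemma}

\begin{proof}
Suppose first that every link meeting $L$ lies in $W$. Since $L$ is not loose, $|W|\geq2$ and
\[
2|L|+1\leq e(L)\leq w(W)\leq 2|L|+2|N(L)|-3 .
\]
So $|N(L)|=2$ and (A) holds.

Otherwise some link $C$ meets $L$ and is not contained in $W$. By Lemma~\ref{Links}(c), $N(L)=\partial W$ consists of two vertices of $C$. No other link contains both of them, so every other link meeting $L$ lies in $W$. If $Y=L\setminus C$ is non-empty, it is not loose, and Lemma~\ref{Links}(a) gives
\[
2|W|-3\geq e(Y)+2|C\cap W|-3\geq (2|Y|+1)+2(|W|-|Y|)-3,
\]
which is false. Thus $W\subseteq C$. Another link meeting $L$ would share two vertices with $C$, so (B) holds.

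Write $N(L)=\{a,b\}$. A vertex of degree at most $2$ is a loose set, so $|L|\geq2$. Each component of $G[L]$ is a flap, so $G[L]$ is connected by minimality. Hence $G[W]$, $G[W]-a$ and $G[W]-b$ are connected.

For $x\in L$, let $K$ be a component of $G[W]-x$ which meets $L$. The neighbors of $K\cap L$ lie in $\{x\}\cup(K\cap\{a,b\})$. Since $K\cap L$ is not a flap, $K$ contains $a$ and $b$. Any other component would be a flap properly contained in $L$. So $G[W]-x$ is connected.
\end{proof}

When $G$ is independent, (A) holds, and adding the edge $ab$ to $G[W]$ gives a rigidity circuit: a proper subset $X\supseteq\{a,b\}$ of $W$ spans $2|W|-3-e(W\setminus X)\leq2|X|-4$ edges of $G$. Thus an Assur graph becomes a circuit when its pins are merged, and a hidden flap does so when its two pins are joined.

\begin{lemma}\label{Uncross}
Let $W$ be tight and let $Y_1,Y_2\subseteq W\setminus\partial W$ be obstructions. If $Y_1\cap Y_2\neq\emptyset$ and $|W\setminus(Y_1\cup Y_2)|\geq2$, then $Y_1\cap Y_2$ is an obstruction.
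\end{lemma}

\begin{proof}
Put $h(Y)=e(Y)-2|Y|$. By Lemma~\ref{Links}(b), a link not contained in $W$ meets $W$ in at most one vertex, and that vertex is in $\partial W$. So for $Y\subseteq W\setminus\partial W$ we have $e(Y)=w(W)-w(W\setminus Y)$, and
\[
h(Y)=2|W\setminus Y|-3-w(W\setminus Y).
\]
Consequently $h(Y)\geq0$ for all $Y\subseteq Y_1\cup Y_2$, with equality exactly when $W\setminus Y$ is tight.

If both sets are loose, submodularity gives
\[
h(Y_1\cap Y_2)\leq h(Y_1)+h(Y_2)-h(Y_1\cup Y_2)\leq0 .
\]
If both are flaps, $(*)$ applied in $G[W]$ gives $|N(Y_1\cup Y_2)|\geq2$. Submodularity then gives $|N(Y_1\cap Y_2)|\leq2$.

It remains to treat a flap $Y_1$ and a loose set $Y_2$. We may assume $Y_1\not\subseteq Y_2$. The set $X=W\setminus Y_2$ is tight, meets $Y_1$, and has at least two vertices outside $Y_1$. So $G[X]$ is $2$-connected, and by $(*)$ the set $N(Y_1)$ consists of two vertices of $X$.

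A link which meets $Y_1\cap Y_2$ is not contained in $X$. By Lemma~\ref{Links}(b) it does not contain $N(Y_1)$, so by Lemma~\ref{Links}(c) it lies in $Y_1\cup N(Y_1)$. In particular it misses $Y_2\setminus Y_1$. Therefore
\[
h(Y_1\cap Y_2)=h(Y_2)-h(Y_2\setminus Y_1)\leq0 . \qedhere
\]
\end{proof}

\begin{theorem}\label{Exchange}
Let $P$ be an anchor set, $L$ a hidden flap and $v\in L\setminus P$. Then $P-u+v$ is an anchor set for some $u\in P\cap L$.
\end{theorem}

\begin{proof}
Write $N(L)=\{a,b\}$ and $W=L\cup\{a,b\}$, so that $\partial W\subseteq\{a,b\}$. Suppose that no $u$ works. By Theorem~\ref{Char}, for each $u\in P\cap L$ there is an obstruction $Y_u$ with
\[
Y_u\cap(P+v)=\{u\}.
\]
We first show that $Y_u\subseteq W\setminus\partial W$, and then uncross two of these sets.

Fix $u$, and put $Y=Y_u$ and $Y^*=Y-u+v$. The set $Y^*$ is disjoint from $P$, so it is not an obstruction. In case (B) of Lemma~\ref{Structure}, $u$ and $v$ lie in the same links, so $e(Y^*)=e(Y)$. Hence \emph{if $Y$ is loose, then (A) holds}.

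Suppose that $W\setminus Y=\{v\}$. All neighbors of $u$ and $v$ are in $W$, so
\[
N(Y)=N(Y\cup W)+v,\qquad N(Y^*)=N(Y\cup W)+u .
\]
Thus $Y$ is not a flap. It is therefore loose, and (A) holds. A link meeting $L$ then has at least two vertices in $W$, so it meets both $Y$ and $Y^*$. Any other link meets both or neither. So $e(Y^*)=e(Y)$ and $Y^*$ is loose, a contradiction. We conclude that $|W\setminus Y|\geq2$.

The set $Y'=Y\setminus W$ is disjoint from $P$, so it is not an obstruction. There are two cases.

\emph{$Y$ is a flap.} By $(*)$, $Y\cap W$ has two neighbors in $W\setminus Y$, so $N(Y)\subseteq W$. It follows that $N(Y')\subseteq W$, and hence $N(Y')\subseteq\{a,b\}$. Therefore $Y'$ is empty. Since $N(Y)\subseteq W$, no vertex of $Y$ is in $\partial W$.

\emph{$Y$ is loose.} Now $W$ is tight. The links inside $W$ which meet $Y$ have total weight
\[
w(W)-w(W\setminus Y)\geq 2|Y\cap W| .
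\]
So the other links which meet $Y$ have total weight at most $2|Y'|$. They include all links meeting $Y'$, so $Y'$ is empty and there are no such links. Every vertex of $\partial W$ lies in a link not contained in $W$, so $Y$ misses $\partial W$.

This proves that $Y_u\subseteq W\setminus\partial W$ for every $u$. Now put
\[
Q=(P\cap W)\cup\partial W,\qquad F=\{a,b\}\setminus Q .
\]
The set $W\setminus Q$ contains $v$, is disjoint from $P$, and has all its neighbors in $Q$. It is not a flap, so $|Q|\geq3$. Hence
\[
|P\cap L|=|Q|-(2-|F|)\geq|F|+1 .
\]

No $Y_u$ is contained in $L$, since it misses $v$ and $L$ is a minimal obstruction. So $Y_u$ contains $a$ or $b$. That vertex is in neither $P$ nor $\partial W$, so it is in $F$. It follows that $F\neq\emptyset$, and that $Y_{u_1}$ and $Y_{u_2}$ intersect for some distinct $u_1,u_2\in P\cap L$.

As $F\neq\emptyset$, we have $\partial W\neq\{a,b\}$, so (A) holds and $W$ is tight. The set $Q-u_1-u_2+v$ has at least two elements and is disjoint from $Y_{u_1}\cup Y_{u_2}$. By Lemma~\ref{Uncross}, $Y_{u_1}\cap Y_{u_2}$ is an obstruction. It is disjoint from $P$, which is the final contradiction.
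\end{proof}

\subsection{Generating a cheapest anchor set}

Let $c:V\to\mathbb Q_{\geq0}$ be the costs. We turn to the first half of Theorem~\ref{Char}(iii).

Create $2|C|-3$ \emph{tokens} for each link $C$, at most $2|V|-3$ in all. Let $\Gamma(Y)$ be the set of tokens of the links meeting $Y$, so that $|\Gamma(Y)|=e(Y)$. For each vertex $v$ choose a tree $E_v$ with vertex set $\Gamma(v)$; it is empty if $v$ is isolated. Regard the $E_v$ as disjoint edge sets in one multigraph on the tokens.

\begin{lemma}\label{Forest}
A set $Z\subseteq V$ is braced if and only if one can choose two edges from each $E_v$, $v\in Z$, so that the $2|Z|$ chosen edges form a forest.
\end{lemma}

\begin{proof}
Given such a choice and a non-empty $Y\subseteq Z$, the edges chosen for $Y$ form a forest with $2|Y|$ edges on $\Gamma(Y)$. So $e(Y)\geq2|Y|+1$.

Conversely, let $Z$ be braced and $Y\subseteq Z$. The components of the graph $\bigcup_{v\in Y}E_v$ have vertex sets $\Gamma(Y_1),\ldots,\Gamma(Y_t)$ for a partition of $Y$. Its rank in the cycle matroid is $\sum_i(e(Y_i)-1)\geq2|Y|$. Apply Rado's theorem to the family in which each $E_v$, $v\in Z$, is listed twice.
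\end{proof}

The next reduction uses a device of the kind introduced for gammoids by Tong, Lawler and Vazirani~\cite{TLV}.

\begin{lemma}\label{Braced}
For any $U\subseteq V$, a braced subset of $U$ of maximum cost can be found in deterministic polynomial time.
\end{lemma}

\begin{proof}
We build a graphic parity problem. Its vertices are the tokens together with two \emph{slots} for each $v\in U$, where a slot is a pair of new vertices. An edge \emph{in} a slot joins its two vertices. The following pairs of new edges belong to $v$, and each has weight $c(v)$:
\begin{enumerate}
\item for each edge $g\in E_v$ and each slot of $v$, a copy of $g$ paired with an edge in that slot;
\item an edge in the first slot of $v$ paired with an edge in the second.
\end{enumerate}

A forest has at most one edge in each slot. So a feasible set has at most two pairs belonging to $v$. If it has two, both are of the first type, and they contain copies of two distinct edges of $E_v$. By Lemma~\ref{Forest}, the vertices with two pairs form a braced set $Z$. The weight of the feasible set is at most $c(U)+c(Z)$.

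Conversely, let $Z\subseteq U$ be braced. Use the edges from Lemma~\ref{Forest} for the vertices of $Z$, one in each slot, and use the pair of the second type for each vertex of $U\setminus Z$. This is feasible and has weight $c(U)+c(Z)$. Hence a feasible set of maximum weight, found by Theorem~\ref{Parity}, gives a braced set of maximum cost.
\end{proof}

\begin{theorem}\label{Main}
Given a graph $G$, non-negative rational vertex costs, and a possibly empty set $A_0$ of prescribed pins, a cheapest anchor set in the plane containing $A_0$ can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}
The algorithm has three steps.
\begin{enumerate}
\item Compute the links and the hidden flaps.
\item Start with $A=A_0$ and go through the hidden flaps in any order. Whenever one is disjoint from the current set $A$, add a cheapest vertex of it to $A$.
\item Find a braced set $Z\subseteq V\setminus A$ of maximum cost, and return $V\setminus Z$.
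\end{enumerate}

For Step~1, list the vertex sets of the components of $G-S$ for all $S$ with $|S|\leq2$. Every listed set is a flap, and every flap contains a listed set. So the hidden flaps are the inclusion-minimal listed sets which are braced. By Hall's theorem, a set $L$ is braced if and only if, for each $y\in L$, distinct tokens can be assigned so that $y$ gets three from $\Gamma(y)$ and every other $x\in L$ gets two from $\Gamma(x)$. This is tested by bipartite matching. Step~3 is Lemma~\ref{Braced}. The running time is therefore polynomial.

Call an anchor set optimal if it is cheapest among those containing $A_0$. One exists, since $V$ is an anchor set. We claim that throughout Step~2 some optimal $P$ contains $A$. Suppose that the cheapest vertex $v$ of a hidden flap $L$ is about to be added, and that $v\notin P$. Theorem~\ref{Exchange} gives an anchor set $P-u+v$ with $u\in L$. We have $c(v)\leq c(u)$, and $u\notin A$ because $L$ is disjoint from $A$. So $P-u+v$ is optimal and contains $A+v$.

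After Step~2 the set $A$ meets every hidden flap. By Theorem~\ref{Char}(iii), a superset of $A$ is an anchor set exactly when its complement is braced. Step~3 finds the cheapest such superset, and by the claim it is optimal.
\end{proof}

Unit costs give the original pinning problem. In that case Lov\'asz's unweighted parity algorithm~\cite{Lovasz} can replace Theorem~\ref{Parity}. A vertex which cannot carry an anchor is modeled by giving it a cost above the total cost of the permitted vertices.

\subsection{Higher dimensions}

In the necklace of \S2.1 the pins had to meet every cycle. The same happens in $\Reals^d$ at vertices of degree $d+1$.

We need three known facts about a globally rigid graph in $\Reals^d$ with at least $d+2$ vertices. It is $(d+1)$-connected and stays rigid after any edge is deleted~\cite{Hendrickson}. It stays globally rigid when a vertex of degree $d+1$ is added, by trilateration. It also stays globally rigid under an \emph{edge-split}, which deletes an edge and adds a vertex joined to its two ends and to $d-1$ other vertices~\cite{Connelly,GHT}.

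\begin{theorem}\label{Hard}
For each fixed $d\geq3$, finding a smallest anchor set in $\Reals^d$ is NP-hard.
\end{theorem}

\begin{proof}
Finding a smallest vertex set meeting all cycles is NP-hard for simple graphs $H$ of maximum degree $4$~\cite{Speck}. Subdivide each edge of $H$ once, obtaining $H'$; this does not change the minimum. Attach new pendant vertices to raise the degree of each vertex of $H'$ to $d+1$, and add $d+2$ isolated vertices. Call the result $G$, and let $R$ be the set of added pendant and isolated vertices. It suffices to show that $P$ is an anchor set if and only if $R\subseteq P$ and $P$ meets every cycle of $H'$.

Let $P$ be an anchor set. Then $R\subseteq P$, since $G_P$ has minimum degree at least $d+1$. The vertex set $Y$ of an unpinned cycle would meet at most $d|Y|$ edges of $G_P$. After deleting one of them, the rank would be at most
\[
\Bigl(d|V\setminus Y|-\tbinom{d+1}{2}\Bigr)+d|Y|-1<d|V|-\tbinom{d+1}{2},
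\]
so the graph would not be rigid. Hence $P$ meets every cycle.

Conversely, suppose that $R\subseteq P$ and that the unpinned vertices induce a forest. We remove them from $G_P$ one at a time, maintaining two properties:
\begin{itemize}
\item each unpinned vertex has degree $d+1$;
\item each unpinned subdividing vertex is the only unpinned neighbor of each of its $d-1$ pendant vertices.
\end{itemize}

If the forest has an isolated vertex, delete it. Otherwise take a leaf $z$ with unpinned neighbor $y$. We claim that some pin $p$ adjacent to $z$ is not adjacent to $y$. If $z$ is a subdividing vertex, take one of its pendant vertices. If not, then $y$ is a subdividing vertex, and it is adjacent to at most one pin besides its own pendant vertices. None of those pendant vertices is among the $d$ pins adjacent to $z$, so $p$ exists.

Delete $z$ and add the edge $yp$. Both properties persist, because $p$ is not a pendant vertex of any remaining unpinned subdividing vertex. The reverse of this step is an edge-split. The process ends with the complete graph on $P$, which has at least $d+2$ vertices. Reversing it shows that $G_P$ is globally rigid.
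\end{proof}

\section{Concluding comments}

Theorems~\ref{Main} and~\ref{Hard} locate the boundary of tractability for global rigidity pinning between dimensions two and three. In the plane the algorithm needs no assumption on the rigidity or the connectivity of the network.

The construction in Theorem~\ref{Hard} also works for $d=2$ when $H$ has maximum degree $3$. So the plane problem contains the feedback vertex set problem for such graphs, which Ueno, Kajitani and Gotoh~\cite{UKG} solved by matroid parity. This explains the appearance of parity in \S3.3.

One may also ask to localize only a specified set of nodes. A proposed set of anchors can be tested with the recent characterization of globally linked pairs by Jord\'an and Tanigawa~\cite{JT}. Our obstructions describe only the case in which every node must be located, and we leave the optimization problem for a specified set open.

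\end{document}
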